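\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{m-thm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Sph{\mathbb S}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\na{\nabla}
\newcommand{\I}[1]{\chi_{\{#1>0\}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Singular sets of nonlinear free boundaries]{The singular set of nonlinear one-phase free boundaries in dimension seven and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative minimizers of
\[
J_\Phi(u)=\int_\Omega \Phi(\na u)+\I u ,
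\]
where $\Phi$ is uniformly convex or $\Phi(\xi)=|\xi|^p$, and $\Phi$ is at small distance $\e$ from $|\xi|^2$. The Weiss energy need not be monotone for such functionals. We prove that in $\R^7$, the first dimension in which singularities can occur, the singular points of the free boundary are nevertheless isolated, with a universal bound on their number. In $\R^n$, $n\ge8$, we prove that the singular set has Minkowski dimension at most $n-7+C\e^2$. No homogeneity, symmetry or curvature assumption is made. The first result comes from gaps in the set of densities of minimizing cones, and the second from the entropy of the heat flow started on the singular set.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the singular set $\Sigma$ of the free boundary $\Gamma=\p\{u>0\}$, where $u\ge0$ minimizes
\begin{equation}\label{eq:J}
J_\Phi(u;\Omega)=\int_\Omega \Phi(\na u)+\I u
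\end{equation}
for its own boundary values. A point of $\Gamma$ is regular if $\{u>0\}$ is the epigraph of a $C^{1,\gamma}$ function near it, for some $\gamma>0$. All other points of $\Gamma$ are singular.

Fix $\Lambda\ge2$, $\alpha\in(0,1)$ and $\Upsilon>0$. We call $\Phi$ \emph{admissible} if either $\Phi(\xi)=|\xi|^p$ with $\frac32\le p\le3$, or
\begin{equation}\label{eq:cond}
\Phi\ge\Phi(0)=0,\qquad \Lambda^{-1}I\le D^2\Phi\le\Lambda I,\qquad [D^2\Phi]_{C^\alpha(\mathcal A)}\le\Upsilon .
\end{equation}
Here $\mathcal A$ is the annulus, depending only on $n$ and $\Lambda$, that is fixed in \cite{DNY}. Up to a normalization, this class includes the integrands $F(|\xi|^2)$ of Alt, Caffarelli and Friedman \cite{ACF}; see Section \ref{sec:7}. We measure the nonlinearity by
\begin{equation}\label{eq:eps}
\e(\Phi)=\sup_{\xi\in\R^n}\frac{|D\Phi(\xi)-2\xi|}{1+|\xi|^3}.
\end{equation}
For the $p$-Laplacian, $\e(\Phi)\le C|p-2|$.

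\begin{m-thm}
There are constants $\e_0>0$ and $C$, depending only on $n,\Lambda,\alpha,\Upsilon$, with the following property. Let $\Phi$ be admissible with $\e=\e(\Phi)\le\e_0$, and let $u\ge0$ minimize \eqref{eq:J} in $B_8\subset\R^n$.
\begin{itemize}
\item[(a)] If $n\le6$, then $\Sigma=\emptyset$.
\item[(b)] If $n=7$, then $\Sigma\cap B_1$ has at most $C$ points. Consequently, a global minimizer in $\R^7$ has at most $C$ singular points in all.
\item[(c)] If $n\ge8$, then for every $r\in(0,1)$ the set $\Sigma\cap B_1$ can be covered by
\[
C\,r^{-(n-7)-C\e^2}
\]
balls of radius $r$. In particular its Minkowski and Hausdorff dimensions are at most $n-7+C\e^2$.
\end{itemize}
\end{m-thm}

Parts (b) and (c) are the new results. They follow from the quantitative Theorems \ref{thm:seven} and \ref{thm:higher}. Part (a) is included for completeness: it follows from \cite{OAI} by the compactness argument used by Petrosyan \cite{P} for the $p$-Laplacian.

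For the Alt--Caffarelli functional \cite{AC}, that is for $\e=0$, the monotonicity formula of Weiss \cite{W} reduces the study of $\Sigma$ to that of minimizing cones. These are flat for $n=3$ \cite{CJK}, for $n=4$ \cite{JS} and, by the recent preprint \cite{OAI}, for $n\le6$. The cone of De Silva and Jerison \cite{DJ} is a singular minimizer in $\R^7$. Hence the numbers $6$ and $n-7$ above cannot be improved. For $\e=0$ the covering estimates are due to Edelen and Engelstein \cite{EE}.

Much less is known for nonlinear problems. Karakhanyan \cite{K} showed that minimizing cones for $F(|\na u|^2)$ are flat in $\R^3$ under a bound on $F''$. To pass from cones to general minimizers he imposed hypotheses on the first variation of $\Gamma$; see \cite{K2} for a later approach. De Rosa, Neumayer and Yu \cite{DNY} proved that $\dim\Sigma\le n-2-\eta$ for all admissible $\Phi$, with some $\eta>0$. They also showed that a Weiss-type formula fails in this class, and announced a singular anisotropic minimizer in $\R^3$. For $\e\to0$, a compactness argument of the kind used in \cite{SSA} gives $\dim\Sigma\le n-7+o(1)$. That argument gives no rate, and in $\R^7$ it leaves open the possibility of a Cantor set of singular points.

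Our theorem is perturbative, and $\e_0$ is not explicit. We have not been able to decide the main question left open by \cite{K}: whether minimizers are smooth in $\R^3$ for every rotation invariant integrand, or for every $p$. Nor do we know whether the term $C\e^2$ in (c) can be removed.

The plan is as follows. Section \ref{sec:2} recalls the basic estimates and shows that a minimizer which is almost invariant in $n-6$ directions is flat at a definite smaller scale. In Section \ref{sec:3} we show that the Weiss energy is monotone up to an error $C\e^2$ per scale.

This error is not summable, so the energy could in principle be regained on the way to small scales. In Section \ref{sec:4} we prove that in $\R^7$ it cannot be regained across any level that is not the density of a cone, and that almost every level is of this kind. Each splitting of the singular set costs a fixed amount of energy, so there are only finitely many splittings.

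Section \ref{sec:5} bounds the cardinality of a finite set by an average of its squared distance from planes. It takes the place of the discrete Reifenberg theorem of Naber and Valtorta \cite{NV}, and it allows this average to be small without being summable over scales. The Main Theorem is proved in Section \ref{sec:6}. Section \ref{sec:7} applies it to the $p$-Laplacian and to the functional of \cite{ACF,K}.

\subsection*{Notation}
Constants are \emph{universal} if they depend only on $n,\Lambda,\alpha,\Upsilon$. The letters $c,C$ denote positive universal constants. Minimizers are always nonnegative and integrands are always admissible. We write $J_0$ for \eqref{eq:J} with $\Phi(\xi)=|\xi|^2$. A \emph{minimizing cone} is a nonzero global minimizer of $J_0$ that is homogeneous of degree one. The orthogonal projection onto a subspace $V$ is $P_V$. A set is $s$-separated if its distinct points are at distance at least $s$. The rescaling $u(z+\rho x)/\rho$ preserves minimality for $J_\Phi$, and we use it without comment.

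\section{Flat points}\label{sec:2}

\begin{defn}
Let $\delta$ be the universal constant in {\rm(R3)} below. A point $z\in\Gamma$ is \emph{flat at scale $\rho$} if, for some unit vector $e$,
\[
(x\cdot e-\delta\rho)_+\le u(z+x)\le(x\cdot e+\delta\rho)_+\qquad\text{for }x\in B_\rho .
\]
\end{defn}

We use three standard facts, which hold uniformly over admissible integrands. See \cite[Sections 4 and 7]{DNY}, and also \cite{ACF,DP,P}.
\begin{itemize}
\item[(R1)] If $u$ is a minimizer in $B_{2\rho}(z)$ and $z\in\Gamma$, then $|\na u|\le L$ in $B_\rho(z)$, with $L$ universal.
\item[(R2)] Let $u_j$ minimize $J_{\Phi_j}$ in $B_2$, with $0\in\Gamma(u_j)$ and $\e(\Phi_j)\to0$. Along a subsequence, $u_j\to v$ uniformly and in $W^{1,2}(B_1)$, and $\I{u_j}\to\I v$ in $L^1(B_1)$. The limit $v$ is a local minimizer of $J_0$ in $B_1$. The free boundaries and the closures of the positivity sets converge locally in Hausdorff distance.
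\item[(R3)] There is a universal $\delta>0$ such that, if $\e(\Phi)\le\delta$, $u$ is a minimizer in $B_{2\rho}(z)$ and $z\in\Gamma$ is flat at scale $\rho$, then $z$ is regular.
\end{itemize}
In (R3) we have used that the half-plane solutions for $\Phi$ have slope $1+O(\e(\Phi))$. The convergence in (R2) has the following immediate consequence.
\begin{itemize}
\item[(R4)] In the setting of (R2), let $z_j\in\Gamma(u_j)$ converge to a point $z\in B_1$ at which $v$ has a half-plane blow-up. Then for every sufficiently small $\rho>0$ along the blow-up sequence, $z_j$ is flat at scale $\rho$ for all large $j$.
\end{itemize}

For $J_0$ we use the following results.
\begin{itemize}
\item[(C1)] Blow-ups at free boundary points are minimizing cones. A blow-up of a cone at a point $z\ne0$ is invariant in the direction $z$. If a minimizing cone is invariant along a subspace $V$, its restriction to $V^\perp$ is a minimizing cone. See \cite{W} and \cite[Chapters 9 and 10]{V}.
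\item[(C2)] Every minimizing cone in $\R^m$, $m\le6$, has the form $(x\cdot e)_+$ with $|e|=1$. See \cite[Theorem 1.1]{OAI}.
\end{itemize}
In particular, minimizing cones in $\R^7$ have smooth free boundary away from the origin.

\begin{lemma}\label{lem:split}
There are universal $c_1,\theta_1,\e_1>0$ such that the following holds. Let $u$ be a minimizer in $B_2$, with $0\in\Gamma$ and $\e(\Phi)\le\e_1$. Suppose that
\[
\int_{B_1}|P_V\na u|^2\le c_1
\]
for a subspace $V$ of dimension $\max(n-6,0)$. Then $0$ is flat at some scale in $[\theta_1,1]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j,V_j$ with $c_1=\theta_1=\e_1=1/j$. By (R2) we may assume that $V_j\to V$ and $u_j\to v$, where $v$ minimizes $J_0$, $0\in\Gamma(v)$ and $P_V\na v=0$ in $B_1$. A blow-up of $v$ at $0$ is a minimizing cone that is invariant along $V$. Since $\dim V^\perp\le6$, it is a half-plane solution, by (C1) and (C2). By (R4) there is a fixed $\rho\in(0,1)$ such that $0$ is flat for $u_j$ at scale $\rho$ for all large $j$. This is a contradiction once $1/j<\rho$.
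\end{proof}

\section{The Weiss energy}\label{sec:3}

For $z\in\Gamma$ put
\begin{align*}
W(z,\rho)&=\rho^{-n}J_\Phi(u;B_\rho(z))-\rho^{-n-1}\int_{\p B_\rho(z)}u^2,\\
Y_z(x)&=(x-z)\cdot\na u(x)-u(x).
\end{align*}
When $z=0$ we write $W(\rho)$ and $Y$. We add a subscript to $W$ to indicate the function when this is needed.

\begin{lemma}\label{lem:weiss}
Let $u$ be a minimizer in $B_{2R}(z)$, with $z\in\Gamma$, and let $\e=\e(\Phi)$. There is a universal $C_1$ such that $|W(z,\rho)|\le C_1$ for $0<\rho\le R$. Moreover, for $0<s<R$,
\begin{equation}\label{eq:weiss}
\int_{B_R(z)\setminus B_s(z)}\frac{Y_z^2}{|x-z|^{n+2}}\le W(z,R)-W(z,s)+C\e^2\log\frac Rs .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $W$ follows from (R1). Let $z=0$, and write $E=\Phi(\na u)+\I u$, $\tau=D\Phi(\na u)$ and $\nu=x/|x|$. We take the first variation of $J_\Phi$ along the domain variations $u(x+t\zeta(|x|)x)$ and along the variations $(1+t\zeta(|x|))u$. Letting the cutoff $\zeta$ tend to $\chi_{[0,\rho]}$, we obtain for a.e.\ $\rho$
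\[
\int_{B_\rho}(nE-\tau\cdot\na u)=\rho\int_{\p B_\rho}\big(E-(\tau\cdot\nu)\,\p_\nu u\big),
\qquad
\int_{B_\rho}\tau\cdot\na u=\int_{\p B_\rho}u\,\tau\cdot\nu .
\]
Therefore
\[
\frac d{d\rho}\Big(\rho^{-n}\int_{B_\rho}E\Big)=\rho^{-n-2}\int_{\p B_\rho}(\tau\cdot x)\,Y .
\]
A direct computation gives
\[
\frac d{d\rho}\Big(\rho^{-n-1}\int_{\p B_\rho}u^2\Big)=2\rho^{-n-2}\int_{\p B_\rho}uY .
\]
Thus $W$ is locally absolutely continuous, and
\begin{equation}\label{eq:Wprime}
W'(\rho)=\rho^{-n-2}\int_{\p B_\rho}\Big(2Y^2+Y\,(\tau-2\na u)\cdot x\Big).
\end{equation}
By (R1) and \eqref{eq:eps} we have $|\tau-2\na u|\le(1+L^3)\e$. Young's inequality now gives
\[
W'(\rho)\ge\rho^{-n-2}\int_{\p B_\rho}Y^2-\frac{C\e^2}\rho ,
\]
and \eqref{eq:weiss} follows by integration.
\end{proof}

For a minimizing cone $b$, the energy $W_b(\rho)$ does not depend on $\rho$. We call it the \emph{density} of $b$ and denote it by $\Theta(b)$. Since $b$ is harmonic where it is positive, $\Theta(b)=|\{b>0\}\cap B_1|$.

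\begin{lemma}\label{lem:cone}
Let $v$ be a Lipschitz local minimizer of $J_0$ in $B_1$, with $0\in\Gamma(v)$. Suppose that $W_v(1)\le W_v(a)$ for some $a\in(0,1)$. Then $v$ coincides in $B_1\setminus B_a$ with a minimizing cone $b$, and $W_v=\Theta(b)$ on $[a,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:Wprime} with $\tau=2\na v$, the function $W_v$ is constant on $[a,1]$ and $Y=0$ in $B_1\setminus B_a$. So $v$ agrees there with a function $b$ that is homogeneous of degree one. The boundary term in $W_v$ is then constant on $[a,1]$, and hence so is $\rho^{-n}J_0(v;B_\rho)$. For $\rho\in(a,1)$ this gives
\[
\big(1-(a/\rho)^n\big)J_0(v;B_\rho)=J_0(v;B_\rho\setminus B_a)=J_0(b;B_\rho\setminus B_a)=\big(1-(a/\rho)^n\big)J_0(b;B_\rho).
\]
Thus $b$ has the same trace on $\p B_\rho$ as $v$, and the same positive energy in $B_\rho$. It is therefore a nonzero minimizer in $B_\rho$. By homogeneity it is a global minimizer, and $\Theta(b)=W_v(\rho)$.
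\end{proof}

\section{Gaps in the set of densities}\label{sec:4}

Throughout this section $n=7$, and $\mathcal D\subset\R$ is the set of densities of minimizing cones.

\begin{prop}\label{prop:sard}
The set $\mathcal D$ has Lebesgue measure zero.
\end{prop}

The functional used in the proof comes from Engelstein, Spolaor and Velichkov \cite{ESV}. A {\L}ojasiewicz inequality for the spherical Weiss energy is proved in \cite{CV}, but Sard's theorem is enough here.

\begin{proof}
Let $b$ be a minimizing cone. Then $\omega=\{b>0\}\cap\Sph^6$ is a smooth open set, and
\[
-\Delta_{\Sph^6}b=6b\ \text{ in }\omega,\qquad b=0,\ \ |\na b|=1\ \text{ on }\p\omega,\qquad \Theta(b)=|\omega|/7 .
\]
Each component of $\omega$ has first Dirichlet eigenvalue $6$. By the Faber--Krahn inequality it has at least the measure of a hemisphere. Since $\Sph^6\setminus\omega$ has positive measure, $\omega$ is connected.

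The set of minimizing cones is compact, by (R2). If $b_j\to b$, the flatness theorem and higher regularity for $J_0$ show that $\p\omega_{b_j}$ is a normal graph over $\p\omega$ whose $C^{2,\alpha}$ norm tends to zero. It is therefore enough to prove that the densities of the cones near a fixed $b$ form a null set.

For small $\zeta\in C^{2,\alpha}(\p\omega)$, let $\omega_\zeta$ be the domain bounded by the normal graph of $\zeta$. Choose diffeomorphisms $\Psi_\zeta:\overline\omega\to\overline{\omega_\zeta}$ of class $C^{2,\alpha}$ that depend smoothly on $\zeta$. Let $\ell(\zeta)$ be the first Dirichlet eigenvalue of $\omega_\zeta$, and $\varphi_\zeta>0$ its $L^2$-normalized eigenfunction. The eigenvalue is simple. By the implicit function theorem, $\zeta\mapsto(\ell(\zeta),\varphi_\zeta\circ\Psi_\zeta)$ is a $C^\infty$ map into $\R\times C^{2,\alpha}(\overline\omega)$. Define
\[
\mathcal G(\kappa,\zeta)=\kappa^2(\ell(\zeta)-6)+|\omega_\zeta|,\qquad
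\mathcal B(\kappa,\zeta)=\kappa^2|\na\varphi_\zeta|^2\circ\Psi_\zeta\big|_{\p\omega}-1\in C^{1,\alpha}(\p\omega).
\]
Both maps are $C^\infty$.

A minimizing cone near $b$ has trace $\kappa\varphi_\zeta$ on the sphere, where $(\kappa,\zeta)$ is near the pair $(\kappa_0,0)$ that represents $b$. It satisfies $\ell(\zeta)=6$ and $\mathcal B(\kappa,\zeta)=0$. By Hadamard's formula, under a boundary variation with outward normal velocity $w$, the derivative of $\mathcal G$ is
\[
\int_{\p\omega_\zeta}(1-\kappa^2|\na\varphi_\zeta|^2)\,w=0 .
\]
Also $\p_\kappa\mathcal G=2\kappa(\ell(\zeta)-6)=0$. So $(\kappa,\zeta)$ is a critical point of $\mathcal G$, and the critical value is seven times the density of the cone.

The shape derivative of $\kappa_0\varphi_\zeta$ at $\zeta=0$ in the direction $\dot\zeta$ has boundary value $\dot\zeta$. It differs from the harmonic extension of $\dot\zeta$ by a smoother function. Hence
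\[
D\mathcal B(\kappa_0,0)[\dot\kappa,\dot\zeta]=-2\mathcal N\dot\zeta+\mathcal K(\dot\kappa,\dot\zeta),
\]
where $\mathcal N$ is the Dirichlet-to-Neumann operator of $\omega$ and $\mathcal K$ is compact. Thus $D\mathcal B(\kappa_0,0)$ is a Fredholm operator from $\R\times C^{2,\alpha}(\p\omega)$ to $C^{1,\alpha}(\p\omega)$.

Let $\Pi$ be a bounded projection onto its range. By the implicit function theorem, $\mathcal M=\{\Pi\mathcal B=0\}$ is a finite-dimensional $C^\infty$ manifold near $(\kappa_0,0)$. All minimizing cones near $b$ correspond to critical points of $\mathcal G|_{\mathcal M}$. Sard's theorem completes the proof.
\end{proof}

The next lemma is our substitute for monotonicity. Its conclusion holds at all smaller scales, with no accumulated error.

\begin{lemma}\label{lem:barrier}
For each $g\in\R\setminus\mathcal D$ there is $\e_g>0$ such that the following holds. Let $u$ be a minimizer in $B_{2R}(z)$, with $z\in\Gamma$ and $\e(\Phi)\le\e_g$. If $W(z,R)\le g$, then
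\[
W(z,\rho)\le g\qquad\text{for all }0<\rho\le R/2 .
\]
\end{lemma}

\begin{proof}
Take $z=0$ and $R=1$. Every number in $(0,\frac12]$ is a product of numbers in $[\frac14,\frac12]$. By iteration, it is enough to treat $\rho\in[\frac14,\frac12]$.

If the claim fails, there are minimizers $u_j$ with $\e(\Phi_j)\to0$, and radii $\rho_j\to a\in[\frac14,\frac12]$, such that
\[
W_{u_j}(1)\le g<W_{u_j}(\rho_j).
\]
By (R1) and (R2), along a subsequence $u_j\to v$ and $W_{u_j}\to W_v$ uniformly on $[\frac14,1]$. So $W_v(1)\le g\le W_v(a)$. By Lemma \ref{lem:cone}, $g$ is the density of a minimizing cone, which is a contradiction.
\end{proof}

A second non-flat point forces a definite drop in the energy.

\begin{lemma}\label{lem:drop}
There are universal $\eta,\theta_2,\e_2>0$ such that the following holds. Let $u$ be a minimizer in $B_2$, with $0\in\Gamma$ and $\e(\Phi)\le\e_2$. Suppose that some $z'\in\Gamma$ with $\frac14\le|z'|\le\frac12$ is not flat at any scale in $[\theta_2,\frac18]$. Then
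\[
W(\tfrac18)\le W(1)-\eta .
\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples $u_j,z_j'$ with $\eta=\theta_2=\e_2=1/j$, and pass to limits $v,z'$ by (R2). Then $W_v(1)\le W_v(\frac18)$. By Lemma \ref{lem:cone}, $v$ coincides near $z'$ with a minimizing cone in $\R^7$. Since $z'\neq0$, it is a regular point of this cone. By (R4) there is a fixed $\rho<\frac18$ such that $z_j'$ is flat at scale $\rho$ for all large $j$. This is a contradiction.
\end{proof}

\section{Entropy and the counting of points}\label{sec:5}

This section does not involve the free boundary problem. Let $S\subset B_1\subset\R^n$ be finite and nonempty, and let $\mu$ be the uniform probability measure on $S$. For $t>0$ set
\[
G_t(y)=(2\pi t)^{-n/2}e^{-|y|^2/2t},\qquad f_t=\mu*G_t,\qquad d\mu_{y,t}(z)=\frac{G_t(y-z)}{f_t(y)}\,d\mu(z).
\]
Thus $\mu_{y,t}$ is a probability measure on $S$. Let $M_t(y)$ be its covariance matrix divided by $t$, and let $m_1\ge\dots\ge m_n\ge0$ be the eigenvalues of $M_t(y)$. For an integer $0\le k<n$ define
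\[
\beta_k(t)=\int_{\R^n}f_t(y)\sum_{i>k}m_i\,dy .
\]
The sum under the integral is $t^{-1}$ times the mean square distance of $\mu_{y,t}$ from its best affine $k$-plane.

\begin{prop}\label{prop:entropy}
If $S$ is $s$-separated, with $0<s\le1$, then
\begin{equation}\label{eq:count}
\log\#S\le k\log\frac1s+C(n)+2\int_s^1\beta_k(\rho^2)\,\frac{d\rho}\rho .
\end{equation}
\end{prop}

The differential identities used below are classical in information theory \cite{GSV,Vi}. Their relation to the dimension of a measure was studied by Wu and Verd\'u \cite{WV}. For sets that are uniformly close to planes, a quadratic dimension bound goes back to Mattila and Vuorinen \cite{MV}.

\begin{proof}
The function $f=f_t$ is a finite sum of Gaussians, so the integrations by parts below are justified. It solves $\p_tf=\frac12\Delta f$, and differentiating its definition twice gives
\[
M_t=I+tD^2\log f .
\]
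Let
\[
\mathcal H(t)=-\int f\log f,\qquad \mathcal I(t)=\int f|\na\log f|^2=-\int f\,\Delta\log f .
\]
Then $\mathcal H'=\frac12\mathcal I$. Writing $w=\log f$ and using $\p_tw=\frac12(\Delta w+|\na w|^2)$ together with Bochner's formula, we get
\[
\mathcal I'=\int f\Big(\na w\cdot\na\Delta w-\tfrac12\Delta|\na w|^2\Big)=-\int f|D^2w|^2 .
\]
Now put
\[
h(t)=\mathcal H(t)-\frac n2\log t,\qquad m(t)=\int f\tr M_t=n-t\,\mathcal I(t)\in[0,n].
\]
The identities above become
\[
2th'=-m,\qquad tm'=m-n+\int f|M_t-I|^2=\int f|M_t|^2-m .
\]
We add them. Using $2m_i-m_i^2\le1$ for $i\le k$, and $2m_i-m_i^2\le2m_i$ for $i>k$, we find
\begin{equation}\label{eq:key}
-t\,(2h+m)'=\int f\sum_{i=1}^n(2m_i-m_i^2)\le k+2\beta_k(t).
\end{equation}
Divide by $2t$ and integrate over $[s^2,1]$ to obtain
\[
h(s^2)\le h(1)+\frac n2+k\log\frac1s+2\int_s^1\beta_k(\rho^2)\,\frac{d\rho}\rho .
\]
By Jensen's inequality and $S\subset B_1$, we have $h(1)\le-\int f_1\log G_1\le C(n)$. Since $S$ is $s$-separated, $f_{s^2}\le C(n)s^{-n}/\#S$ everywhere. Hence $h(s^2)\ge\log\#S-C(n)$, and \eqref{eq:count} follows.
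\end{proof}

\section{Proof of the main theorem}\label{sec:6}

We take $\e_0\le\min(\delta,\e_1)$ and $\theta=\min(\theta_1,\frac12)$. When $n=7$ we also require $\e_0\le\e_2$ and $\theta\le\theta_2$.

For part (a), apply Lemma \ref{lem:split} with $V=\{0\}$ in a small ball around an arbitrary point of $\Gamma$. The point is flat at some scale, so it is regular by (R3).

For parts (b) and (c), let $u$ be a minimizer in $B_8$. For $0<r<1$ define
\[
\mathcal S_r=\{z\in\Gamma\cap B_1:\ z\text{ is not flat at any scale in }[r,1]\}.
\]
By (R3), $\Sigma\cap B_1\subset\mathcal S_r$ for every $r$. Note that (R1) and Lemma \ref{lem:weiss} apply in $B_3(z)$ for every $z\in\Gamma\cap B_1$.

\subsection{Dimension seven}
The following theorem implies part (b), because any finite subset of $\Sigma\cap B_1$ is $(r/\theta)$-separated for small $r$. The statement on global minimizers then follows by scaling. Induction on the density was used by Edelen \cite{E} for minimal hypersurfaces in dimension eight, where an exact monotonicity formula is available.

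\begin{thm}\label{thm:seven}
Let $n=7$. If $\e(\Phi)$ is universally small, then every $(r/\theta)$-separated subset of $\mathcal S_r$ has at most $C$ points, with $C$ independent of $r$.
\end{thm}

\begin{proof}
Let $C_1$ and $\eta$ be as in Lemmas \ref{lem:weiss} and \ref{lem:drop}. By Proposition \ref{prop:sard} we can choose numbers $g_0<g_1<\dots<g_N$, none of which lies in $\mathcal D$, such that
\[
g_0<-C_1,\qquad g_N\ge C_1,\qquad g_i-g_{i-1}\le\eta .
\]
Decrease $\e_0$ so that Lemma \ref{lem:barrier} holds for each $g_i$. Let $K$ be such that every subset of $\R^7$ of diameter at most $d$ is a union of $K$ sets of diameter at most $d/16$. We prove the following claim by induction on $i$.

\smallskip
\emph{Let $S\subset\mathcal S_r$ be $(r/\theta)$-separated, with $\diam S\le d$ and $0<d\le1$. If $W(z,\rho)\le g_i$ for all $z\in S$ and $0<\rho\le2d$, then $\#S\le K^i$.}
\smallskip

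For $i=0$ the set $S$ is empty, since $W\ge-C_1$.

Let $i\ge1$. We may assume that $\#S\ge2$ and $d=\diam S$, so that $d\ge r/\theta$. For each $z\in S$ there is $z'\in S$ with $d/2\le|z-z'|\le d$. The point $z'$ is not flat at any scale in $[2\theta_2d,d/4]$, because this interval is contained in $[r,1]$. Lemma \ref{lem:drop}, applied at $z$ at scale $2d$, gives
\[
W(z,d/4)\le W(z,2d)-\eta\le g_i-\eta\le g_{i-1}.
\]
By Lemma \ref{lem:barrier}, $W(z,\rho)\le g_{i-1}$ for all $\rho\le d/8$. Split $S$ into $K$ sets of diameter at most $d/16$. Each of them satisfies the hypotheses of the claim with $i-1$ and $d/16$ in place of $i$ and $d$. Hence $\#S\le K^i$, and the claim is proved.

Finally, split $B_1$ into $K$ sets of diameter at most $1$ and apply the claim with $i=N$. This gives the bound $K^{N+1}$.
\end{proof}

\subsection{Higher dimensions}
Part (c) is contained in the next theorem. Step 1 of its proof adapts the best-plane inequality of \cite{NV,EE} to the measures $\mu_{y,t}$.

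\begin{thm}\label{thm:higher}
Let $n\ge8$, $k=n-7$ and $\e=\e(\Phi)\le\e_0$. For $0<r<1$, the set $\mathcal S_r$ can be covered by $Cr^{-k-C\e^2}$ balls of radius $r$.
\end{thm}

\begin{proof}
We may assume that $r<\theta$ and that $\mathcal S_r$ is nonempty. Put $s=r/\theta$, and let $S$ be a maximal $s$-separated subset of $\mathcal S_r$. It is enough to show that $\#S\le Cs^{-k-C\e^2}$. We use the notation of Section \ref{sec:5}, with $t=\rho^2$ and $\rho\in[s,1]$.

\smallskip
\emph{Step 1: distance from the best plane.}
For $y\in\R^n$ let $z_y$ be a point of $S$ nearest to $y$, chosen measurably, and set
\[
A=\rho^{-n}\int_{B_\rho(z_y)}\na u\otimes\na u .
\]
The point $z_y$ is not flat at any scale in $[\theta\rho,\rho]\subset[r,1]$. By Lemma \ref{lem:split}, the trace of $A$ on every subspace of dimension $k+1$ exceeds $c_1$. So $A$ has at least $n-k$ eigenvalues larger than $c_1/(k+1)$. Hence $A\ge cP_U$ for a subspace $U$ of dimension $n-k$, and by Ky Fan's inequality
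\[
\tr(AM_t(y))\ge c\tr(P_UM_t(y))\ge c\sum_{i>k}m_i .
\]
For fixed $x$, the function $z\mapsto Y_z(x)$ is affine, with gradient $-\na u(x)$. Its variance under $\mu_{y,t}$ is therefore $\rho^2\,\na u(x)\cdot M_t(y)\na u(x)$. The variance is at most the second moment, so
\begin{equation}\label{eq:plane}
\sum_{i>k}m_i\le C\rho^{-n-2}\int\int_{B_\rho(z_y)}Y_z(x)^2\,dx\,d\mu_{y,t}(z).
\end{equation}

\smallskip
\emph{Step 2: summation over scales.}
Let $z\in S$ and $x\in B_\rho(z_y)$. Then $x\in B_3(z)$, and
\[
|x-z|\le\rho+|z_y-y|+|y-z|\le\rho+2|y-z| .
\]
For fixed $x$ and $z$, the Gaussian decay gives
\[
\int_{\{y:\ \rho+2|y-z|\ge|x-z|\}}G_t(y-z)\,dy\le C\Big(1+\frac{|x-z|}\rho\Big)^{-n-3}.
\]
Multiply \eqref{eq:plane} by $f_t(y)$ and integrate in $y$. Since $f_t(y)\,d\mu_{y,t}(z)=G_t(y-z)\,d\mu(z)$, we obtain
\[
\beta_k(\rho^2)\le C\int\int_{B_3(z)}\frac{\rho\,Y_z(x)^2}{(\rho+|x-z|)^{n+3}}\,dx\,d\mu(z).
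\]
Consequently
\[
\int_s^1\beta_k(\rho^2)\,\frac{d\rho}\rho\le C\max_{z\in S}\int_{B_3(z)}\frac{Y_z(x)^2}{(s+|x-z|)^{n+2}}\,dx .
\]
By (R1) we have $|Y_z|\le2L|x-z|$, so the integral over $B_s(z)$ is at most $C$. By Lemma \ref{lem:weiss}, the integral over $B_3(z)\setminus B_s(z)$ is at most $2C_1+C\e^2\log(3/s)$. Proposition \ref{prop:entropy} now gives
\[
\log\#S\le(k+C\e^2)\log\frac1s+C ,
\]
as required.
\end{proof}

\begin{remark}
For $\e=0$ there is no loss in the exponent. In that case Sections \ref{sec:5} and \ref{sec:6} give a proof of the bound of \cite{EE} on the $(n-7)$-dimensional Minkowski content of $\Sigma$ that uses no Reifenberg theorem.
\end{remark}

\section{The $p$-Laplacian and the Alt--Caffarelli--Friedman functional}\label{sec:7}

\subsection{The $p$-Laplacian}
For $p\in[\frac32,3]$ and $\sigma>0$ we have
\[
|\p_p(p\sigma^{p-1})|=\sigma^{p-1}|1+p\log\sigma|\le C(1+\sigma^3).
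\]
So $\e(|\cdot|^p)\le C|p-2|$. The coefficient of the volume term can be normalized by multiplying $u$ by a constant, and we obtain the following.

\begin{cor}
There are $\delta_n>0$ and $C_n$ such that the following holds for $|p-2|<\delta_n$ and $\lambda>0$. The singular set of a minimizer of $\int|\na u|^p+\lambda^2\I u$ is empty if $n\le6$ and locally finite if $n=7$. If $n\ge8$, it has local Minkowski dimension at most $n-7+C_n(p-2)^2$.
\end{cor}

\subsection{Rotation invariant integrands}
Consider
\[
J_F(u)=\int F(|\na u|^2)+\lambda^2\I u ,
\]
where $F(0)=0$ and
\begin{equation}\label{eq:F}
c_0\le F'(t)\le C_0,\qquad 0\le F''(t)\le\frac{C_0}{1+t},\qquad |F'''(t)|\le\frac{C_0}{(1+t)^2}.
\end{equation}
The first two conditions are those of \cite{ACF,K}. No smallness of $F''$ is required in the next statement.

\begin{cor}
For every $n$ and every $F$ satisfying \eqref{eq:F} there are $0<\lambda_-\le\lambda_+<\infty$ such that the conclusions of the Main Theorem hold for minimizers of $J_F$ whenever $\lambda\notin[\lambda_-,\lambda_+]$. For $\lambda<\lambda_-$ and $n\ge8$, the dimension bound is $n-7+C\lambda^4$, with $C=C(n,c_0,C_0)$.
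\end{cor}

\begin{proof}
Let $a\in[c_0,C_0]$ and $\kappa=\lambda/\sqrt a$. If $u$ minimizes $J_F$, then $u/\kappa$ minimizes $J_\Phi$ with
\[
\Phi(\xi)=\lambda^{-2}F(\kappa^2|\xi|^2),\qquad D\Phi(\xi)=2a^{-1}F'(\kappa^2|\xi|^2)\,\xi .
\]
By \eqref{eq:F}, $\Phi$ satisfies \eqref{eq:cond} with constants that depend only on $n,c_0,C_0$. Moreover,
\[
\e(\Phi)=\sup_{\sigma>0}\frac{2\sigma}{1+\sigma^3}\,\Big|\frac{F'(\kappa^2\sigma^2)}a-1\Big| .
\]
With $a=F'(0)$ this is at most $C\lambda^2$. The function $F'$ is increasing and bounded, so we may also take $a=\lim_{t\to\infty}F'(t)$. With this choice $\e(\Phi)\to0$ as $\lambda\to\infty$. The Main Theorem applies in both cases.
\end{proof}

\end{document}
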